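\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\title{All Tree-Level Interactions of d=2 c=1 Discrete States\\
from String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the tree-level effective action of the discrete states of the 2d open
string to all orders in the fields. The master equation and the Ward Identities
fix it, up to a field redefinition, in terms of one convergent four-point
amplitude, which we calculate. The result is generated by a cubic gauge theory
on $S^3$. It is bilinear in the plus states and nonpolynomial in the minus
states. With Chan--Paton factors it contains at every order a coupling that no
covariant field redefinition can remove.
\end{abstract}

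\section{Introduction}

The two-dimensional string has, besides the tachyon, an infinite set of discrete
states (DS) \cite{GKN,Pol}. They come with two Liouville dressings, plus and
minus, and their cubic couplings are the structure constants of the
area-preserving diffeomorphisms of a plane \cite{WGR,KP}. The ring formed by the
DS of all ghost numbers was described in \cite{WZ,LZ}.

Much less is known about the higher couplings. Klebanov and Polyakov \cite{KP}
expected a nonpolynomial effective action for the open string and suggested a
Wess--Zumino term as a candidate. A direct calculation is difficult, because
sums of discrete momenta are again discrete and the amplitudes sit on their
poles \cite{AZ}. Aref'eva, Medvedev and Zubarev \cite{AMZ} used string field
theory (SFT) to go off-shell. They showed that the residues of the four-point
amplitudes satisfy Ward Identities (WI) and follow from a cubic Lagrangian. They
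conjectured the same for the leading poles of $N$-point amplitudes, and
concluded that no higher vertices are needed at tree level.

Leading poles, however, cannot detect contact terms. To decide the question one
needs the finite parts left when the exchange of DS is removed. It is now
understood that these are the vertices of the minimal model of SFT, obtained by
integrating out everything except the BRST cohomology \cite{Kaj,EMSV}. To our
knowledge they have not been determined for the 2d string.

In this paper we determine all of them. The plus states of ghost number one are
collected in two matrix polynomials $Z_1(x,y)$, $Z_2(x,y)$, and the minus states
in a matrix polynomial $A(\bar x,\bar y)$. We regard these as functions on the
sphere $x\bar x+y\bar y=1$. We show that, after a formal field redefinition,
\begin{equation}\label{main}
S_{\rm eff}=\sum_{N\ge3}(-1)^{N-3}\int_{S^3}\Tr\,
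Z_2\,\ad_A\,(G\,\ad_A)^{N-3}Z_1 ,
\end{equation}
where $G$ is the Green operator (\ref{green}) of the vector field
$\cL=x\,\partial_{\bar y}-y\,\partial_{\bar x}$. This is the tree-level
effective action of the theory
\begin{equation}\label{cs}
S=\int_{S^3}\Tr\, Z_2\,\bigl(\cL Z_1+[A,Z_1]\bigr)
\end{equation}
with unconstrained fields, and the equivalence extends to all ghost numbers.
Thus the part of the action linear in the minus states is exactly cubic, in
agreement with \cite{AMZ}. The full action is nonpolynomial, as expected in
\cite{KP}, but it is not of the Wess--Zumino form.

Instead of evaluating $N$-point diagrams, we show that the master equation
leaves no freedom at five or more points, and that the WI leave one number at
four points. Arguments of the first kind are due to Polishchuk \cite{Poli}, who
proved that the higher products on $\bigoplus H^q(X,L^p)$ are essentially unique
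for a class of projective varieties. The case $X=\mathbb{P}^1$ is a subring of
the ring of DS. We adapt his counting to the whole ring and to its invariant
pairing. The higher products generated by $\cL$ on $S^3$ were calculated by Zeng
\cite{Zeng} in the context of twisted holography, where a Lagrangian of the form
(\ref{cs}) on a Riemann surface also appears \cite{CG}. What is new here is that
the interactions of the 2d string are given by this structure.

Section 2 fixes the notation and section 3 defines the effective action. The
$N$-point vertices are treated in section 4 and the four-point vertex in
section 5. In section 6 we derive (\ref{main}) and show that it cannot be made
polynomial.

\section{The Model}

We work at the self-dual radius and at zero cosmological constant. The fields
are $X,\phi,b,c$, with $X(z)X(0)\sim\phi(z)\phi(0)\sim-\ln z$ and background
charge $2\sqrt2$. It is convenient to use
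\begin{equation}
U=\frac{iX-\phi}{\sqrt2},\qquad V=\frac{-iX-\phi}{\sqrt2},\qquad
U(z)V(0)\sim-\ln z,\qquad UU\sim VV\sim0 .
\end{equation}
The state space is the chiral algebra of \cite{LZ}. It is built on the
exponentials $e^{kU+lV}$, $k,l\in\mathbb{Z}$, of dimension $-kl-k-l$, with the
usual cocycle signs. It carries the level one $SU(2)$ symmetry of $X$. We
measure the Liouville momentum by the weight $w=k+l$, so that a nonzero
correlator on the disc has total weight $-4$. At fixed $w$ the spectrum of $L_0$
is integer and bounded below, with finite multiplicities.

We need the following BRST closed states:
\begin{equation}\label{states}
\begin{gathered}
x=(cb-\partial V)e^{U},\qquad y=(cb-\partial U)e^{V},\\
\theta_1=\pm c\,e^{-U},\qquad\theta_2=\pm c\,e^{-V},\qquad
\iota=\pm c\,e^{-U-V}.
\end{gathered}
\end{equation}
The doublet $x,y$ has ghost number 0 and weight 1. The doublet
$\theta_1,\theta_2$ has ghost number 1 and weight $-1$. The singlet $\iota$ is
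the cosmological operator, with ghost number 1 and weight $-2$. All five are
annihilated by $b_n$ and $L_n$ for $n\ge0$.

The BRST cohomology $H=H_+\oplus H_-$ is a graded-commutative ring. Its
structure is given by Theorem 3.2 of \cite{LZ} (see also \cite{WZ}). The
subspace $H_+$ is a subring, freely generated by $x,y,\theta_1,\theta_2$. The
subspace $H_-$ is an ideal with $H_-\cdot H_-=0$. The two-point function
$\tau(a\cdot a')$ is nondegenerate and makes $H_-$ the graded dual of $H_+$.
Hence
\begin{equation}\label{ring}
H_+=\C[x,y]\otimes\Lambda[\theta_1,\theta_2],\qquad
H_-=\iota\,\C[x^{-1},y^{-1}]\otimes\Lambda[\theta_1,\theta_2],
\end{equation}
where a monomial of $H_-$ with a positive power of $x$ or $y$ is zero. The trace
$\tau$ picks out the coefficient of $\Omega=\iota\theta_1\theta_2$, and the sign
of $\iota$ is chosen accordingly.

The charge $\oint b_{-1}a$ of a class $a$ acts on $H$ as a derivation, which is
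the bracket $\{a,\cdot\}$ up to sign. The subspace $H_-$ is an ideal for this
bracket too. Modulo $H_-$ it is the Schouten bracket of polyvector fields, with
$\theta_1=\partial_x$ and $\theta_2=\partial_y$ \cite{LZ}.

At ghost number one there are three series of multiplets of spin $J$:
\begin{equation}\label{list}
Y^+_J\ \ (w=2J-2,\ J\ge\tfrac12),\qquad a{\cal O}_J\ \ (w=2J),\qquad
Y^-_J\ \ (w=-2J-2).
\end{equation}
The $Y^+_J$ are the divergence-free vector fields, the $a{\cal O}_J$ are the
remaining vector fields, and $Y^-_0=\iota$.

\section{The Scheme of the Calculations}

We start from Witten's action \cite{Wit},
\begin{equation}\label{sft}
S=\int\Bigl(\tfrac12\Psi*Q\Psi+\tfrac13\Psi*\Psi*\Psi\Bigr).
\end{equation}
The field is an $r\times r$ Chan--Paton matrix and $\int$ includes the matrix
trace. As usual in the Batalin--Vilkovisky formalism, $\Psi$ has components of
all ghost numbers and is odd as a whole. Identities between single-trace
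functionals are understood as identities between their colour-ordered vertices,
so they do not depend on $r$.

Let $P_0$ be the projector on $\ker L_0$, which is a finite-dimensional complex
at each $w$. Choose $SU(2)$-covariant representatives of $H$ in it, with
projector $\Pi$. Choose also a covariant, BPZ self-adjoint inverse $h_0$ of $Q$
on the rest of $\ker L_0$. The propagator
\begin{equation}
h=\frac{b_0}{L_0}(1-P_0)+h_0P_0
\end{equation}
then satisfies $Qh+hQ=1-\Pi$ and $h^2=h\Pi=\Pi h=0$. For $L_0>0$ it has the
Schwinger representation, and the finitely many levels with $L_0<0$ are inverted
directly. For $\psi\in H$ one solves $\Psi=\psi-h(\Psi*\Psi)$ by iteration and
substitutes the solution into (\ref{sft}). This gives
\begin{equation}\label{seff}
S_{\rm eff}=S_3+S_4+\dots,\qquad S_3=\tfrac13\tau\Tr\psi^3,\qquad
S_4=-\tfrac12\int\psi^2*h\psi^2 .
\end{equation}
We take the tree-level Feynman rules of (\ref{sft}) as given, together with the
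following standard result \cite{Kaj,EMSV}. The vertices $S_N(a_1,\dots,a_N)$ are
graded cyclic, and $S_{\rm eff}$ obeys the master equation
$(S_{\rm eff},S_{\rm eff})=0$, where the antibracket is defined by the two-point
function. By construction $S_N$ is $SU(2)$ invariant. It vanishes unless the
total ghost number $g$ and the total weight $w$ of its arguments are
\begin{equation}\label{sel}
g=N,\qquad w=-4 .
\end{equation}

Let us see how this is related to the residues of \cite{AMZ}. If the Liouville
momenta are moved off the lattice, $L_0$ is shifted by some $\epsilon_I$ on each
internal line $I$. The Siegel propagator becomes $b_0P_0/\epsilon_I$ plus a
regular term. The coefficient of $\prod_I\epsilon_I^{-1}$, taken on-shell, is
therefore the tree with $b_0P_0$ on every line. Since $b_0P_0$ anticommutes with
$Q$, this tree can be evaluated in $H$, with vertex $S_3$ and propagator $b_0$.
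For states annihilated by $b_0$ one has $b_0(a\cdot a')=\pm\{a,a'\}$ \cite{LZ}.
So for every $N$ the leading pole is a product of structure constants, as found
in \cite{AZ} with a particular regularization. It carries no information on
$S_4,S_5,\dots$.

To study these vertices, regard a single-trace functional of degree $N$ as a
linear function on cyclic words $[a_1|\dots|a_N]$. Here $a_i\in H$, and each
letter is counted with reversed parity. Up to sign, the operator
$s=(S_3,\cdot)$ acts by $s\psi=\psi\cdot\psi$. It is the transpose of the
differential $\partial$ that multiplies neighbouring letters. Denote by $K_N$
the $SU(2)$-invariant part of the homology of $\partial$ on words of length $N$
that satisfy (\ref{sel}).

Suppose that two solutions $S,S'$ of the master equation have the above
symmetries and agree below order $N$, where $N\ge4$. The master equation at
order $N+1$ gives $s(S_N-S_N')=0$. Hence $S_N-S_N'$ defines a linear function on
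$K_N$. If this function is zero, then $S_N-S_N'=sF$ for an invariant
single-trace $F$ of degree $N-1$ and weight $-4$. The canonical transformation
generated by $\pm F$ changes nothing below order $N$ and makes the two actions
agree at order $N$. All sums over intermediate states are finite, because $H$ is
finite-dimensional at each $w$.

Transformations with increasing $N$ can be composed as formal power series. The
composite has the form $\psi\to\psi+O(\psi^2)$, commutes with $SU(2)$ and
conserves $w$. We call such redefinitions covariant. Those constructed here also
restrict to the fields of ghost number one.

\section{$N$-Point Vertices}

In this section we show that
\begin{equation}\label{van}
K_N=0\qquad\mbox{for }N\ge5,
\end{equation}
and we find a spanning set for $K_4$. Since $H_-\cdot H_-=0$, the differential
preserves the number $q$ of letters taken from $H_-$. Each $q$ can be treated
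separately.

We use three standard facts \cite{Lod}. First, the bar resolution of a free
graded-commutative algebra can be replaced by its Koszul resolution. In the
latter, a string of letters is a graded-symmetrized string of generators $v$. We
write it as a monomial in symbols $dv$, which have the ghost number and weight
of $v$ and the opposite parity. Second, a symmetrized string containing the
letter $1$ is a Hochschild boundary. Third, by Connes' exact sequence, the
cyclic homology at length $N$ is built from subquotients of the Hochschild
homology at lengths $N,N-2,\dots$. All three respect $g$, $w$ and $SU(2)$.

For a monomial in $H_\pm\otimes{\rm Sym}(dv)$, let $n$ be its degree in
$x^{\pm1},y^{\pm1}$ and $t\le2$ its degree in $\theta_i$. Let $\alpha\le2$ be
its degree in $dx,dy$ and $\beta$ its degree in $d\theta_i$.

We begin with $q=0$. The Hochschild homology of $H_+$ is
$H_+\otimes{\rm Sym}(dv)$. A contribution to $K_N$ requires
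\begin{equation}
1+\alpha+\beta=N-2k,\qquad t+\beta=N,\qquad n-t+\alpha-\beta=-4
\end{equation}
for some $k\ge0$. The first two conditions give $t=1+\alpha+2k$. So $k=0$, and
$(t,\alpha)$ is $(1,0)$ or $(2,1)$. In both cases the $\theta_i$ and $dx,dy$
together form a doublet. The third condition gives $\beta=n+3$. But spins $n/2$
and $(n+3)/2$ combine to spins of at least $3/2$, and a doublet cannot complete
these to a singlet. Thus $q=0$ does not contribute.

Now let $q\ge1$, and mark one of the letters from $H_-$ as the first. The
complex of cyclic words is the quotient of the marked complex by
$\mathbb{Z}_q$, so its homology is a quotient of the marked homology. The marked
complex has a bar resolution of $H_+$ in each of the $q$ gaps between the
letters from $H_-$. Passing to Koszul resolutions, we obtain
$H_-^{\otimes q}\otimes{\rm Sym}(dv_1,\dots,dv_q)$ with the differential
\begin{equation}\label{kos}
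\sum_v\sum_{i=1}^q(v_i-v_{i+1})\frac{\partial}{\partial(dv_i)},\qquad
v_{q+1}=v_1 .
\end{equation}
Here $v_i$ multiplies the $i$-th letter from $H_-$ by $v$, and $dv_i$ lies in
the $i$-th gap.

This is a tensor product of four complexes, one for each generator $v$. In each
of them take $u_i=v_i-v_{i+1}$ $(i<q)$ and $v_q$ as variables. Take $e_i=dv_i$
$(i<q)$ and $dv=\sum_idv_i$ as letters. The differential becomes
$\sum_{i<q}u_i\,\partial/\partial e_i$, and the pair $v_q,dv$ does not enter it.
There are two cases.

For $v=\theta_1,\theta_2$, each pair $u_i,e_i$ gives the complex
$\Lambda[u]\otimes\C[e]$. Its homology is spanned by $1$.

For $v=x,y$, the coefficients form the graded dual of
$\C[v_1,\dots,v_q]=\C[u_1,\dots,u_{q-1},v_q]$. Multiplication by $u$ on the dual
of $\C[u]$ is surjective, and its kernel is the line of highest weight. So each
pair $u_i,e_i$ leaves exactly one class, which contains the letter $e_i$.

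The marked homology is therefore $H_-\otimes{\rm Sym}(dv)$, multiplied by one
fixed class with the quantum numbers of $q-1$ copies of $\iota\,dx\,dy$. We read
off
\begin{equation}
N=3q-2+\alpha+\beta,\qquad g=q+t+\beta,\qquad w=-2-n-t+\alpha-\beta .
\end{equation}
The conditions (\ref{sel}) become
\begin{equation}\label{count}
t=\alpha+2(q-1),\qquad n+\beta=4-2q .
\end{equation}

There are no solutions with $q\ge3$. For $q=2$ the only solution is $t=2$,
$\alpha=\beta=n=0$. It gives at most one class, and this class has $N=4$.

For $q=1$ we have $N=1+\alpha+\beta\le5$. The value $N=5$ requires
$\alpha=\beta=t=2$ and $n=0$. The corresponding classes
$\Omega\,dx\,dy\,d\theta_k\,d\theta_l$ form a triplet, which has no invariant
part. This proves (\ref{van}). For $N=4$ the classes with $q=1$ are
\begin{align}
&\iota\,\theta_i\;dv\,d\theta_k\,d\theta_l, && v=x,\ y,\label{c1}\\
&\iota\,u\,\theta_1\theta_2\;dx\,dy\,d\theta_k, && u=x^{-1},\ y^{-1}.\label{c2}
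\end{align}

\section{Four-Point Vertex and Ward Identities}

By the master equation $sS_4=0$, so $S_4$ is a function on homology. We first
show that it vanishes on (\ref{c1}) and (\ref{c2}). For this we need a WI for
the finite part of the amplitude. The obstacle to off-shell WI noted in
\cite{AMZ} does not arise, because all our momenta stay on the lattice.

Let $D$ be the charge of a primary current of dimension one, and suppose that it
commutes with $Q$. If $D$ is odd, multiply it by an odd parameter. By contour
deformation, $D$ is a derivation of the star product and $\int D(\dots)=0$.
Hence, for any $\Psi$,
\begin{equation}\label{inv}
\int D\Psi*E=0,\qquad E=Q\Psi+\Psi^2 .
\end{equation}
We do not assume that $D$ commutes with $h$. Substitute the iterative solution,
whose first terms are $\Psi_2=-h\psi^2$ and
$\Psi_3=-h(\psi\Psi_2+\Psi_2\psi)$. From $Qh+hQ=1-\Pi$ and associativity we get
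\begin{equation}
E_1=0,\qquad E_2=\Pi\psi^2,\qquad
E_3=\Pi(\psi\Psi_2+\Psi_2\psi)+h(E_2\psi-\psi E_2).
\end{equation}
The first term of $E_3$ is the gradient of $S_4$. The quartic part of
(\ref{inv}) therefore reads
\begin{equation}\label{w1}
\delta_DS_4+\int\Bigl(D\psi*h(E_2\psi-\psi E_2)+D\Psi_2*E_2\Bigr)=0,
\end{equation}
where $\delta_D$ is the action induced by $D$ on $H$. Now $s\psi=E_2$, and
$\int DE_2*h\psi^2=\int D\Psi_2*E_2$. So the integral in (\ref{w1}) is $s$-exact,
and we obtain the WI
\begin{equation}\label{wi}
\delta_DS_4=\pm\, s\int D\psi*h\psi^2 .
\end{equation}
In particular $S_4(Dz)=0$ for every cycle $z$ of length four.

The currents $b_{-1}x=b\,e^U$ and $b_{-1}y=b\,e^V$ are primary of dimension one.
So is the current of the discrete tachyon $y^2\theta_1$. The commutator of its
charge with the charge of $x$ is again a symmetry, and it acts on $H$ as the
bracket with $\pm y^2$. We thus have three symmetries which act, up to nonzero
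factors, as
\begin{equation}\label{ds}
\frac{\partial}{\partial\theta_1},\qquad\frac{\partial}{\partial\theta_2},\qquad
y\frac{\partial}{\partial\theta_2}.
\end{equation}
These formulae are exact on $H_+$, since the generators are mapped to ghost
number zero or less, where $H_-$ has no states. They then hold on $H_-$ by the
invariance of $\tau$.

On words, $\partial/\partial\theta_j$ turns a letter $d\theta_j$ into the letter
$1$, which gives a boundary. The operator $y\,\partial/\partial\theta_2$ turns
$d\theta_2$ into $\pm dy$. Therefore, in homology,
\begin{align}
\frac{\partial}{\partial\theta_j}\bigl(\Omega\,dv\,d\theta_k\,d\theta_l\bigr)
&=\pm\iota\,\theta_i\,dv\,d\theta_k\,d\theta_l\qquad(i\ne j),\\
y\frac{\partial}{\partial\theta_2}
\bigl(\iota u\theta_1\theta_2\,dx\,d\theta_2\,d\theta_k\bigr)
&=\pm(1+\delta_{2k})\,\iota u\theta_1\theta_2\,dx\,dy\,d\theta_k
\pm\iota(yu)\theta_1\,dx\,d\theta_2\,d\theta_k .
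\end{align}
The first line shows that $S_4$ vanishes on (\ref{c1}). The last term of the
second line is either zero or of the type (\ref{c1}). So $S_4$ vanishes on
(\ref{c2}) as well.

Only the class with $q=2$ is left. The word $[\Omega|x|\iota|y]$ has $q=2$ and
satisfies (\ref{sel}). It is a cycle, because the product of any two neighbours
is zero. From (\ref{seff}), the value of the vertex on it is
\begin{equation}\label{lam}
\lambda=S_4(\Omega,x,\iota,y)
=\pm\int\Omega*\bigl(x*h(\iota*y)-h(x*\iota)*y\bigr).
\end{equation}

The intermediate momenta in the two diagrams are those of $e^{-U}$ and $e^{-V}$.
In these sectors $L_0\ge0$. The kernel of $L_0$ consists of the tachyon and its
$\partial c$ partner, both nontrivial in cohomology. Since
$\iota\cdot y=x\cdot\iota=0$, the kernel does not contribute. Both propagators
are then convergent integrals $b_0\int_0^\infty e^{-TL_0}dT$, and no subtraction
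is needed.

As usual \cite{Gid,SZ}, the two diagrams join into one path in the space of
four-punctured discs with local coordinates. The amplitude is the integral along
this path of the correlator with one antighost insertion. This is a closed
one-form, because the four states are BRST closed. Put $\Omega,x,\iota,y$ at
$\infty,1,z,0$, so that the path runs from $z=0$ to $z=1$.

The state $\Omega$ is not primary, and we must show that its local coordinate
does not matter. The other three states are annihilated by $b_n$ and $L_n$ for
$n\ge0$. So the form depends only on $z$ and on finitely many Taylor
coefficients $f$ of the local coordinate at $\Omega$. These range over a convex
set. They have limits at the ends of the path, where the surface degenerates
into two Witten vertices.

The $dz$ component of the form contains $b_{-1}\iota=\pm e^{-U-V}$, which has
regular products with $x$ and $y$. The $df$ components contain
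$x(1)\iota(z)y(0)$. In the product $\iota(z)y(0)$ the exponentials give a factor
$z$, and the poles from the two terms of $y$ cancel:
\begin{equation}
\iota(z)\,y(0)=\pm z\Bigl(\frac{c(z)-c(0)}{z}+O(1)\Bigr)
:\!e^{-U-V}(z)\,e^{V}(0)\!:\ =O(z).
\end{equation}
In the same way $x(1)\iota(z)=O(1-z)$. Thus the form is regular for
$0\le z\le1$, and its $df$ components vanish at both ends. By Stokes' theorem we
may replace the path by the segment on which $f$ is the standard coordinate.

With this coordinate, $\Omega$ extracts the coefficient of the vacuum in
$x(1)e^{-U-V}(z)y(0)|0\rangle$. The exponentials give $z(1-z)$. The contraction
of the two ghost currents gives $1$, and that of $\partial V(1)$ with
$\partial U(0)$ gives $-1$. The contractions of $-\partial V(1)$ and
$-\partial U(0)$ with $e^{-U-V}(z)$ give $-1/(1-z)$ and $1/z$. Hence
\begin{equation}\label{one}
\lambda=\pm\int_0^1dz\;z(1-z)\Bigl[1-1-\frac1{z(1-z)}\Bigr]=\mp1 .
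\end{equation}
Integrals of this type are familiar from the way integrated tachyons deform the
action of the boundary ground ring \cite{BK,Kos}.

Since $\lambda\ne0$, the singlet part of $[\Omega|x|\iota|y]$ is nontrivial in
homology, and it spans the $q=2$ part of $K_4$. Combining this with sections 3
and 4, we arrive at the following statement. {\em Let $S'$ be any
$SU(2)$-invariant single-trace solution of the master equation on $H$ that obeys
(\ref{sel}). Suppose that it has the cubic term $S_3$, satisfies the WI for the
operators (\ref{ds}), and has the same value of $\lambda$ as the string. Then
$S'$ is related to $S_{\rm eff}$ by a covariant canonical transformation.}

\section{The Effective Lagrangian}

It remains to exhibit one such solution. Let ${\cal R}$ be the algebra of
polynomials in $x,y,\bar x,\bar y$ on the sphere $x\bar x+y\bar y=1$, and let the
sphere have unit volume. Introduce an odd singlet $\eta$ of ghost number one and
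put
\begin{equation}\label{model}
{\cal B}={\cal R}\otimes\Lambda[\eta,\theta_1,\theta_2],\qquad d=\eta\cL,\qquad
\tau(f\,\eta\theta_1\theta_2)=\int_{S^3}f .
\end{equation}
We assign weight $-1$ to $\bar x,\bar y$ and weight $-2$ to $\eta$. The vector
field $\cL$ is tangent to the sphere, commutes with $SU(2)$ and preserves the
measure. So $({\cal B},d,\tau)$ has all the algebraic properties of
$(*,Q,\int)$ that we have used. It is the tangential Cauchy--Riemann complex of
$S^3$, extended by the $\theta_i$.

The propagator is constructed as in \cite{Zeng}. Decompose ${\cal R}$ into the
spaces ${\cal R}_{p,p'}$ of harmonic polynomials of degree $p$ in $x,y$ and
degree $p'$ in $\bar x,\bar y$. The operators $\cL$ and
$\bar\cL=\bar y\,\partial_x-\bar x\,\partial_y$ are the raising and lowering
operators of a second $SU(2)$. On ${\cal R}_{p,p'}$ they satisfy
$\cL\bar\cL=p(p'+1)$. Define
\begin{equation}\label{green}
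G=\frac{\bar\cL}{p(p'+1)}\ \ \mbox{on }{\cal R}_{p,p'},\ p\ge1,\qquad
G=0\ \ \mbox{on }{\cal R}_{0,p'} .
\end{equation}
Then $1-G\cL$ projects on holomorphic polynomials and $1-\cL G$ on
antiholomorphic ones. Also $G$ is antisymmetric under $\int_{S^3}$. Hence
$h=G\,\partial/\partial\eta$ is a propagator in the sense of section 3, and the
cohomology of $d$ is
\begin{equation}
\bigl(\C[x,y]\oplus\eta\,\C[\bar x,\bar y]\bigr)\otimes\Lambda[\theta_1,\theta_2].
\end{equation}
The first summand is the ring $H_+$. The second is an ideal of square zero, and
$\tau$ makes it dual to the first. The cohomology is thus the ring (\ref{ring})
with its trace and its symmetries, and $\iota=\eta$.

The effective action of (\ref{model}) therefore solves the master equation and
has the cubic term $S_3$. The operators (\ref{ds}) are derivations of ${\cal B}$
that commute with $d$ and preserve $\tau$, so the derivation of (\ref{wi})
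applies to them. Finally, $Gx=\bar y$ and $Gy=-\bar x$. The combination entering
(\ref{lam}) is
\begin{equation}
x\,h(\eta y)-h(x\eta)\,y=-x\bar x-y\bar y=-1 ,
\end{equation}
which agrees with (\ref{one}) up to a sign. If the signs differ, we compose the
identification with $\iota\to-\iota$, $\theta_j\to i\theta_j$. This preserves
the product, the trace and the symmetries, and it reverses $\lambda$. All the
conditions at the end of section 5 are now met. {\em The 2d open SFT and the
theory (\ref{model}) have the same tree-level effective action, at all ghost
numbers, up to a covariant canonical transformation.}

At ghost number one the field is $\Psi=\eta A+\theta_1Z_1+\theta_2Z_2$, and the
action $\tau\Tr(\frac12\Psi d\Psi+\frac13\Psi^3)$ becomes (\ref{cs}). Start from
holomorphic $Z_i$ and antiholomorphic $A$. The equation $\Psi=\psi-h\Psi^2$
leaves $A$ unchanged and replaces $Z_i$ by
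\begin{equation}
\hat Z_i=(1+G\,\ad_A)^{-1}Z_i .
\end{equation}
The expression $(\cL+\ad_A)\hat Z_1=(1-\cL G)\,\ad_A\hat Z_1$ is
antiholomorphic. It pairs only with the holomorphic part $Z_2$ of $\hat Z_2$.
Hence the action equals $\int_{S^3}\Tr Z_2\,\ad_A\hat Z_1$, which is
(\ref{main}).

Let us now show that the series cannot be truncated. Take $r\ge2$ and constant
matrices $\mu,R_1,R_2$, and set
\begin{equation}\label{conf}
A=\mu,\qquad Z_1=y^{2J-1}R_1,\qquad Z_2=x^{2J-1}R_2 .
\end{equation}
This configuration is $\mu\iota+\zeta$, where $\zeta$ lies in the multiplet
$Y^+_J$. Put $m=2J-1$. Since $G^ky^m\in{\cal R}_{m-k,k}$, only the term with
$G^m$ contributes to (\ref{main}). Using $G^my^m=(-\bar x)^m/m!$ and
$\int_{S^3}(x\bar x)^m=1/(m+1)$, we find
\begin{equation}\label{coup}
S_{\rm eff}=\frac1{(2J)!}\Tr R_2\,(\ad_\mu)^{2J}R_1,\qquad
J=\tfrac12,1,\tfrac32,\dots
\end{equation}

These couplings are invariant under covariant redefinitions. Indeed, a term of
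order $k\ge2$ in $\mu\iota$ alone would be a singlet of weight $-2k$, and
(\ref{list}) contains no such state. A term linear in $\zeta$ and of order
$k\ge1$ in $\mu\iota$ has spin $J$ and weight $2J-2-2k$. By (\ref{list}) it can
only be a state $Y^-_J$. So a covariant redefinition changes $A$ by $O(\zeta)$
and $Z_i$ by $O(\zeta^2)$. Since (\ref{main}) is bilinear in $Z_1,Z_2$, its part
quadratic in $\zeta$ is unchanged. {\em Thus (\ref{coup}) is the exact
$(2J+2)$-point coupling of the string, and every covariant form of the effective
action has nonzero vertices of all orders $N\ge3$.}

At fourth order covariance is not even needed. Take $J=1$ and $R_1=R_2=R$ in
(\ref{conf}). Then $\psi\cdot\psi=0$ in $H$, so the gradient of $S_3$ vanishes.
No substitution $\psi\to\psi+O(\psi^2)$ can then change the value
$S_4=-\frac12\Tr[\mu,R]^2$. Hence $S_{\rm eff}$ is not equivalent to a cubic
action, nor to any odd function of the fields. The Wess--Zumino term for the
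group element $e^\Phi$ suggested in \cite{KP} is odd in $\Phi$, so it is
excluded too. The argument involves only the states $Y^+_{1}$ and $Y^-_0$, which
are among those considered in \cite{KP,AMZ}.

We close with two checks of (\ref{coup}), which are not part of the derivation.
The operator product gives $x^m\theta_2=\pm m!\,c\,e^{mU-V}$ and
$y^m\theta_1=\pm m!\,c\,e^{mV-U}$. For $J=1$ the coefficient of
$\Tr R_2\mu R_1\mu$ is then, up to sign, the convergent Koba--Nielsen integral
$\int_{-\infty}^0dz\,(1-z)^{-2}=1$. This agrees with (\ref{coup}).

For general $J$, eq.~(\ref{coup}) predicts the value $\pm1/[(m+1)!\,(m!)^2]$ for
the amplitude of these two tachyons with $m+1$ adjacent insertions of $\iota$.
The Koba--Nielsen integral for it is the case $\gamma=-1$ of Selberg's integral
\cite{Sel},
\begin{multline}
\int_{0<z_1<\dots<z_m<1}\prod_idz_i\,z_i^{-m\gamma-1}(1-z_i)^{2\gamma}
\prod_{i<j}(z_j-z_i)^{2\gamma}\\
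=\frac1{m!}\prod_{k=1}^m
\frac{\Gamma(-k\gamma)\,\Gamma(1+(k+1)\gamma)}{\Gamma(1+\gamma)} .
\end{multline}
Here the exponents are continued in such a way that all the operators keep
dimension one. As $\gamma\to-1$ the $k$-th factor tends to
$(-1)^k(k-1)!/(k+1)!$, and the right-hand side tends to the predicted value.

\section{Concluding Remarks}

We have obtained all tree-level interactions of the open string DS from the ring
of DS, its symmetries and the single amplitude (\ref{one}). The result clarifies
the relation between \cite{AMZ} and \cite{KP}. The leading poles are generated by
the cubic vertex, and vertices with fewer than two minus states can be removed
beyond cubic order. The vertices with two plus states and any number of minus
states are nonzero and form the geometric series (\ref{main}). The action becomes
cubic again when the nonholomorphic modes on $S^3$ are restored as auxiliary
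fields. This realizes the remark of \cite{KP} that a three-dimensional theory of
Chern--Simons type might underlie their effective action.

Our statements concern formal power series in complex fields, at tree level and
at zero bulk cosmological constant. Loops involve closed strings, and we have not
examined whether the correspondence with (\ref{cs}) survives them.

\end{document}
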